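\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\V{\mathcal{V}}
\def\diiv{\operatorname{div}}
\def\dist{\operatorname{dist}}
\def\Span{\operatorname{span}}
\def\f{\text{-flux}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]

\begin{document}

\title{A short proof of the transfer property and of the optimal approximation constant in the flux norm.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider scalar elliptic equations and equations of elasticity with bounded measurable coefficients. Berlyand and Owhadi showed that approximation errors in the flux norm transfer from one operator to another, and they found the optimal $N$-dimensional approximation spaces and the explicit constant in their rate of convergence. The transfer property is a duality identity. The constant is the analytic part of the result, and it was obtained by quoting Weyl's law. We give a short, self-contained proof of both, on an arbitrary bounded open set. The constant comes from projecting a plane wave onto the optimal space of source terms: one integration by parts shows that the wave is asymptotically either kept or lost, and Plancherel's identity locates the threshold. The proof uses no elliptic regularity, decomposition into cubes, coherent states or Tauberian argument. We also correct a dimensional factor in the statement for elasticity.
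\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about approximating the solutions of elliptic equations with rough coefficients by elements of a fixed finite dimensional space. Let $\Omega\subset\R^d$ be a nonempty bounded open set, with no assumption on its boundary. The {\it scalar problem} is
\begin{equation}\label{scalar}
L_a u:=-\diiv(a\nabla u)=f,\qquad u\in H^1_0(\Omega),\quad f\in L^2(\Omega),
\end{equation}
where the symmetric matrix $a$ is uniformly elliptic and has entries in $L^\infty(\Omega)$. The {\it vectorial problem} is
\begin{equation}\label{elastic}
L_C u:=-\diiv(C:\varepsilon(u))=b,\qquad u\in (H^1_0(\Omega))^d,\quad b\in (L^2(\Omega))^d,
\end{equation}
where $\varepsilon(u)=(\nabla u+\nabla u^T)/2$ and $C$ is a bounded, uniformly elliptic elasticity tensor with the usual symmetries.

Berlyand and Owhadi \cite{BO} measure errors by the $L^2$ norm of the potential part of the flux. Their main result has two parts. The {\it transfer property} \cite[Theorem 2.1]{BO} says that the error of a space $V$ depends only on $L_aV$. The {\it optimal approximation theorem} \cite[Theorem 3.3]{BO} identifies a best space of dimension $N$ and says that its worst error, for $\|f\|_{L^2}=1$, is asymptotic to
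\begin{equation}\label{kappa}
\kappa_d\Big(\frac{|\Omega|}{N}\Big)^{1/d},\qquad
\kappa_d:=\frac{1}{2\sqrt{\pi}\,\Gamma(1+\frac d2)^{1/d}}=\frac{\omega_d^{1/d}}{2\pi},
\end{equation}
whatever the contrast of $a$. Here $\omega_d$ is the volume of the unit ball.

The two parts differ in depth. The first reduces to an identity that is already indicated in \cite[Remark 2.2]{BO}. The second, already for $a=I$, is equivalent to Weyl's law for the Dirichlet eigenvalues, which is quoted in \cite{BO}. A complete proof must therefore establish that law, and this is where most of its length lies. Our contribution is to replace this step by one elementary estimate on plane waves (Lemma \ref{plane}), which gives the upper and the lower bound together.

In section \ref{secflux} we derive the transfer property from the definition of the flux norm. In section \ref{secapp} we prove the optimal approximation theorem for \eqref{scalar} and \eqref{elastic}. The origin of the ingredients, and the comparison with other proofs, are the subject of section \ref{secrel}.

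\section{The flux norm as a norm of the residual}\label{secflux}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$, for scalar, vector and matrix fields alike. The dual $H^{-1}(\Omega)$ of $H^1_0(\Omega)$ carries the norm
\[
\|g\|_{-1}:=\sup\{\langle g,z\rangle\,:\,z\in H^1_0(\Omega),\ \|\nabla z\|\le1\},
\]
and $\dist_{-1}$ is the associated distance. The same notation is used for vector valued functions. By the Lax--Milgram lemma and the inequalities of Poincar\'e and Korn, $L_a$ and $L_C$ are bijections from $H^1_0$ onto $H^{-1}$.

\subsection{Scalar case.}

\begin{Definition}[\cite{BO}]
For $k\in(L^2(\Omega))^d$, let $k_{pot}$ be its orthogonal projection onto the closed subspace $\{\nabla z: z\in H^1_0(\Omega)\}$. The flux norm of $\psi\in H^1_0(\Omega)$ is $\|\psi\|_{a\f}:=\|(a\nabla\psi)_{pot}\|$. The worst error of a subspace $V\subset H^1_0(\Omega)$ is
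\[
E_a(V):=\sup_{0\ne f\in L^2(\Omega)}\ \inf_{v\in V}\frac{\|L_a^{-1}f-v\|_{a\f}}{\|f\|}.
\]
\end{Definition}

\begin{Theorem}\label{transfer}{\bf (Transfer property)}
If $u$ solves \eqref{scalar} and $V$ is a subspace of $H^1_0(\Omega)$, then
\begin{equation}\label{distance}
\inf_{v\in V}\|u-v\|_{a\f}=\dist_{-1}(f,L_aV).
\end{equation}
In particular, if $L_aV=L_{a'}V'$, the two pairs $(a,V)$ and $(a',V')$ have the same error for every $f$, and $E_a(V)=E_{a'}(V')$.
\end{Theorem}

\begin{proof}
The length of the projection of a vector onto a subspace is its largest inner product with the unit ball of that subspace. Hence
\begin{equation}\label{identity}
\|k_{pot}\|=\sup_{z\in H^1_0(\Omega),\ \|\nabla z\|\le1}(k,\nabla z)=\|\diiv k\|_{-1}.
\end{equation}
Taking $k=a\nabla(u-v)$ gives $\|u-v\|_{a\f}=\|f-L_av\|_{-1}$.
\end{proof}

\begin{Remark}\label{fluxes}
Let $\V$ be a subspace of $(L^2(\Omega))^d$. Taking $k=a(\nabla u-\zeta)$ in \eqref{identity} gives
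\[
\inf_{\zeta\in\V}\|(a(\nabla u-\zeta))_{pot}\|=\dist_{-1}(f,\diiv(a\V)).
\]
This is the transfer property for fluxes \cite[Theorem 2.2]{BO}.
\end{Remark}

\subsection{Vectorial case.}

For a matrix field $k$, let $k_{pot}$ be the projection onto $\{\nabla z:z\in(H^1_0(\Omega))^d\}$. Set $\|\psi\|_{C\f}:=\|(C:\varepsilon(\psi))_{pot}\|$, and define $E_C(V)$ in the same way as $E_a(V)$.

\begin{Theorem}\label{transferC}
If $u$ solves \eqref{elastic}, $V$ is a subspace of $(H^1_0(\Omega))^d$ and $\V$ is a subspace of $(L^2(\Omega))^{d\times d}$, then
\begin{align*}
\inf_{v\in V}\|u-v\|_{C\f}&=\dist_{-1}(b,L_CV),\\
\inf_{\zeta\in\V}\|(C:(\varepsilon(u)-\zeta))_{pot}\|&=\dist_{-1}(b,\diiv(C:\V)).
\end{align*}
These errors thus depend only on $b$ and on $L_CV$, respectively $\diiv(C:\V)$.
\end{Theorem}

\begin{proof}
Identity \eqref{identity} holds for matrix fields, for the same reason. Apply it to $k=C:\varepsilon(u-v)$ and to $k=C:(\varepsilon(u)-\zeta)$.
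\end{proof}

\section{Application to approximation with an optimal, contrast independent constant.}\label{secapp}

\subsection{Scalar equation}

\subsubsection{Spaces transferred from the Laplace operator.}

The choice $a'=I$ in Theorem \ref{transfer} gives the following.

\begin{Corollary}\label{fem}
Let $X$ be a subspace of $H^1_0(\Omega)$ and $V:=L_a^{-1}(\Delta X)$. If $u$ solves \eqref{scalar} and $w\in H^1_0(\Omega)$ solves $-\Delta w=f$, then
\[
\inf_{v\in V}\|u-v\|_{a\f}=\inf_{\varphi\in X}\|\nabla w-\nabla\varphi\|.
\]
\end{Corollary}

\begin{Remark}
Suppose that $\partial\Omega$ is $C^2$ and that $X$ is the piecewise linear space of a regular tessellation of resolution $h$. The classical finite element estimate for the Poisson equation \cite{BS} bounds the right hand side by $Kh\|f\|$, where $K$ depends on $\Omega$ and on the shape of the simplices. This is \cite[Theorem 3.1]{BO}. For $a=I$ that theorem is the classical estimate itself, and we claim no simplification of it. It is not used below.
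\end{Remark}

\subsubsection{Spaces built from Dirichlet eigenfunctions.}

We use the spectral theorem for the Dirichlet Laplacian on a bounded open set \cite[Section 9.8]{Brezis}. It provides a real orthonormal basis $(\Psi_k)_{k\geq 1}$ of $L^2(\Omega)$ and numbers $0<\lambda_1\le\lambda_2\le\cdots\to\infty$ such that $\Psi_k\in H^1_0(\Omega)$, $-\Delta\Psi_k=\lambda_k\Psi_k$, and
\begin{equation}\label{energy}
\|\nabla z\|^2=\sum_{k\geq 1}\lambda_k(z,\Psi_k)^2\qquad\text{for } z\in H^1_0(\Omega).
\end{equation}
Let $P_N$ be the orthogonal projection of $L^2(\Omega)$ onto $\Span\{\Psi_1,\dots,\Psi_N\}$. Following \cite{BO}, set
\[
\theta_k:=L_a^{-1}(\lambda_k\Psi_k),\qquad \Theta^N:=\Span\{\theta_1,\dots,\theta_N\},\qquad N(h):=\lfloor|\Omega|/h^d\rfloor .
\]

\begin{Theorem}\label{main}{\bf (Optimal approximation)}
\begin{itemize}
\item For every $N\ge1$ and every subspace $V\subset H^1_0(\Omega)$ of dimension at most $N$,
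\begin{equation}\label{width}
E_a(V)\ \ge\ E_a(\Theta^N)=\lambda_{N+1}^{-1/2}.
\end{equation}
\item With $\kappa_d$ as in \eqref{kappa}, we have, as $N\to\infty$ and as $h\to0$,
\begin{equation}\label{asymptotic}
\inf_{\dim V=N}E_a(V)=\kappa_d\Big(\frac{|\Omega|}{N}\Big)^{1/d}\big(1+o(1)\big),
\qquad
\frac{E_a(\Theta^{N(h)})}{h}\longrightarrow\kappa_d .
\end{equation}
\end{itemize}
\end{Theorem}

\begin{Remark}
This contains all the assertions of \cite[Theorem 3.3]{BO}, without the hypothesis made there that $\partial\Omega$ is $C^2$.
\end{Remark}

The proof rests on the next lemma, in which functions are complex valued. Put $R:=\sqrt{\lambda_{N+1}}$, so that $R\to\infty$ with $N$. For $\eta\in\R^d$, consider the plane wave $p(x):=e^{iR\eta\cdot x}$ on $\Omega$, and let
\begin{equation}\label{rho}
\rho_N(\eta):=\|P_Np\|^2=\sum_{k=1}^N\Big|\int_\Omega\Psi_k(x)\,e^{iR\eta\cdot x}\,dx\Big|^2 .
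\end{equation}
Since $\|p\|^2=|\Omega|$, we have $0\le\rho_N\le|\Omega|$.

\begin{Lemma}\label{plane}
As $N\to\infty$, $\rho_N(\eta)$ tends to $|\Omega|$ if $|\eta|<1$ and to $0$ if $|\eta|>1$.
\end{Lemma}

\begin{proof}
Let $Q:=I-P_N$ if $|\eta|<1$, and $Q:=P_N$ if $|\eta|>1$. In both cases we must show that $\|Qp\|\to0$. The eigenvalues retained by $Q$ lie on the other side of $R^2$ from $R^2|\eta|^2$, so they satisfy
\[
\big|\lambda_k-R^2|\eta|^2\big|\ge R^2\big|1-|\eta|^2\big|.
\]
Fix $\chi\in C_0^\infty(\Omega)$ and set
\[
r:=(-\Delta-R^2|\eta|^2)(\chi p)=-(2iR\,\eta\cdot\nabla\chi+\Delta\chi)\,p.
\]
Integration by parts gives $(r,\Psi_k)=(\lambda_k-R^2|\eta|^2)(\chi p,\Psi_k)$. Summing the squared moduli over the indices retained by $Q$, we get $R^2\big|1-|\eta|^2\big|\,\|Q(\chi p)\|\le\|r\|$. As $|p|=1$, it follows that
\begin{equation}\label{key}
\|Qp\|\le\|1-\chi\|+\frac{2R|\eta|\,\|\nabla\chi\|+\|\Delta\chi\|}{R^2\,\big|1-|\eta|^2\big|}.
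\end{equation}
The last term tends to zero as $N\to\infty$. The term $\|1-\chi\|$ can be made arbitrarily small, because $C_0^\infty(\Omega)$ is dense in $L^2(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\it The space $\Theta^N$.} The space $L_a\Theta^N$ is the range of $P_N$. For $f\in L^2(\Omega)$ and $z\in H^1_0(\Omega)$, \eqref{energy} gives
\[
(f-P_Nf,z)=(f,z-P_Nz)\le R^{-1}\|f\|\,\|\nabla z\|.
\]
Thus $\|f-P_Nf\|_{-1}\le R^{-1}\|f\|$, and $E_a(\Theta^N)\le R^{-1}$ by \eqref{distance}.

\smallskip
{\it An arbitrary space.} If $\dim V\le N$, there is a nonzero $f\in\Span\{\Psi_1,\dots,\Psi_{N+1}\}$ with $\langle L_av,f\rangle=0$ for all $v\in V$, since this imposes at most $N$ linear conditions. By \eqref{energy}, $\|\nabla f\|\le R\|f\|$. Hence, for all $v\in V$,
\[
\|f\|^2=\langle f-L_av,f\rangle\le R\,\|f-L_av\|_{-1}\|f\|.
\]
By \eqref{distance}, $E_a(V)\ge R^{-1}$. This proves \eqref{width}.

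\smallskip
{\it The constant.} Let $m_N:=(2\pi/R)^dN$. Extended by zero, each $\Psi_k$ belongs to $H^1(\R^d)$. Plancherel's identity, applied in \eqref{rho} to $\Psi_k$ and to $\nabla\Psi_k$, gives
\[
\int_{\R^d}\rho_N\,d\eta=m_N,\qquad
\int_{\R^d}|\eta|^2\rho_N\,d\eta=\Big(\frac{2\pi}{R}\Big)^d\sum_{k=1}^N\frac{\lambda_k}{R^2}\le m_N .
\]
For any $M>1$, the integral of $\rho_N$ over $\{|\eta|\geq M\}$ is therefore at most $m_N/M^2$, so that
\begin{equation}\label{sandwich}
(1-M^{-2})\,m_N\le\int_{|\eta|<M}\rho_N\,d\eta\le m_N .
\end{equation}
By Lemma \ref{plane} and bounded convergence, the middle term tends to $\omega_d|\Omega|$ as $N\to\infty$. Since $M$ is arbitrary, $m_N\to\omega_d|\Omega|$. In other words,
\begin{equation}\label{weyl}
\lambda_{N+1}^{-1/2}=\frac1{2\pi}\Big(\frac{m_N}{N}\Big)^{1/d}=\kappa_d\Big(\frac{|\Omega|}{N}\Big)^{1/d}\big(1+o(1)\big).
\end{equation}
Together with \eqref{width} and $h^dN(h)\to|\Omega|$, this proves \eqref{asymptotic}.
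\end{proof}

\subsection{Equations of elasticity.}

Let $e_1,\dots,e_d$ be an orthonormal basis of $\R^d$. Following \cite{BO}, let $T_h$ be the span of the displacements $L_C^{-1}(\lambda_k\Psi_ke_j)$ with $k\le N(h)$ and $j\le d$. Its dimension is $d\,N(h)$.

\begin{Theorem}\label{mainC}
\begin{itemize}
\item The space $T_h$ minimizes $E_C$ among the subspaces of $(H^1_0(\Omega))^d$ of dimension at most $d\,N(h)$, and $E_C(T_h)/h\to\kappa_d$ as $h\to0$.
\item As $N\to\infty$,
\begin{equation}\label{widthC}
\inf_{\dim V=N}E_C(V)=\lambda_{\lfloor N/d\rfloor+1}^{-1/2}=\kappa_d\Big(\frac{d\,|\Omega|}{N}\Big)^{1/d}\big(1+o(1)\big).
\end{equation}
\end{itemize}
\end{Theorem}

\begin{Remark}
The second formula of \cite[Theorem 3.4]{BO} is printed with $|\Omega|$ in place of $d\,|\Omega|$. By \eqref{widthC}, the factor $d$ is necessary when $N$ is the dimension of $V$. The printed formula is correct for spaces of dimension $dN$. Likewise, the optimality of $T_h$ has to be understood among spaces of at most its own dimension.
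\end{Remark}

\begin{proof}
The fields $\Psi_ke_j$, ordered by increasing $k$, form an orthonormal basis of $(L^2(\Omega))^d$. They satisfy \eqref{energy} with each $\lambda_k$ repeated $d$ times, so the eigenvalue of rank $N+1$ is $\lambda_{\lfloor N/d\rfloor+1}$. The proof of \eqref{width} used only \eqref{energy}, \eqref{distance} and the bijectivity of $L_a$. With Theorem \ref{transferC} in place of \eqref{distance}, it shows that $E_C(V)\ge\lambda_{\lfloor N/d\rfloor+1}^{-1/2}$ when $\dim V\le N$, with equality when $L_CV$ is spanned by the first $N$ of these fields. For $N=d\,N(h)$ this space $V$ is $T_h$. The asymptotic statements follow from \eqref{weyl}.
\end{proof}

\section{Relations with Weyl's law and other works.}\label{secrel}

\paragraph{The transfer property.}
The principal proof in \cite{BO} solves an auxiliary Poisson problem in $H^2$ and then computes an orthogonal complement in the Weyl--Helmholtz decomposition. However, \cite[Remark 2.2]{BO} also records the formula $\|u-v\|_{a\f}=\|\nabla\Delta^{-1}(f-L_av)\|$. Identity \eqref{identity} is the dual form of that formula, and we claim no novelty for it. Further developments of the transfer property can be found in \cite{OZ,Symes}.

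\paragraph{Widths.}
The proof of \eqref{width} is the classical argument for the width of an ellipsoid, which goes back to Kolmogorov \cite{Kolmogorov}; see \cite{Pinkus}. Melenk \cite{Melenk} studied such widths for elliptic problems with rough coefficients before \cite{BO}.

\paragraph{The constant.}
Formula \eqref{weyl} is Weyl's law \cite{Weyl}, which is known to hold on every open set of finite measure \cite{Rozenblum}. A complete proof of Theorem \ref{main} along the lines of \cite{BO} has to include a proof of this law. The main elementary ones are the following.
\begin{itemize}
\item Bracketing \cite{Weyl,CH} requires the explicit spectrum of a cube, a count of lattice points, min-max comparisons between domains, and the approximation of $\Omega$ by unions of cubes from inside and from outside.
\item The heat kernel method requires the short time asymptotics of the heat trace, followed by Karamata's Tauberian theorem.
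\item Geisinger's short proof \cite{Geisinger} is the closest to ours. It bounds $\sum_k(\Lambda-\lambda_k)_+$ from above by the Berezin--Li--Yau inequality, and from below by coherent states and Jensen's inequality. A Tauberian lemma then recovers the counting function.
\end{itemize}
See also \cite{Frank,Friedlander} for proofs under minimal assumptions on the domain. In the proof above, these steps are replaced by \eqref{key} and \eqref{sandwich}. The projection $P_N$ is handled directly, so no smoothed spectral quantity is introduced and none has to be undone. The upper and lower bounds come from the same limit, and the boundary enters only through $\|1-\chi\|$.

\paragraph{Origin of the ingredients.}
The function $\rho_N$, its bound by $|\Omega|$ and its two moments are those used by Li and Yau \cite{LY} to estimate sums of eigenvalues. Truncated plane waves are the standard approximate eigenfunctions in Weyl's criterion for the spectrum. The concentration of the Fourier density of the first $N$ eigenfunctions on a ball has been studied by Schmidt \cite{Schmidt} and Pagani \cite{Pagani}, with Weyl's law as an input. Here the order is reversed. After scaling by the unknown number $\sqrt{\lambda_{N+1}}$, the concentration follows directly from \eqref{key}, and the total mass then determines that number. We have not seen this derivation elsewhere.

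\section{Conclusions}

We have proved the following results of \cite{BO}, on arbitrary bounded open sets:
\begin{itemize}
\item the transfer property for solutions and fluxes, scalar and vectorial (Theorems \ref{transfer} and \ref{transferC}, Remark \ref{fluxes});
\item the optimality of the eigenfunction spaces and their explicit, contrast independent constant (Theorems \ref{main} and \ref{mainC}), with the dimension count corrected for elasticity.
\end{itemize}
Beyond the solvability of the equations and the existence of the eigenbasis, the proofs need only integration by parts, Plancherel's identity and bounded convergence. The Cordes type inequalities, the non-conforming methods and the Neumann problem of \cite{BO} are separate results and have not been treated here.

\end{document}
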